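\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amscd}

\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CE}{\mathcal{CE}}
\newcommand{\Shv}{\mathrm{Shv}_1^{\mathrm{fppf}}}
\newcommand{\Shs}{\mathrm{Shv}_1^{\star}}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\tM}{{}^t\!\mathcal{M}_1}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\cf}{\textit{cf.}}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{propose}[equation]{Proposition}
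\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{$1$--motives with torsion as a tilt of $1$--motivic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Deligne $1$--motives, $1$--motives with torsion and
$1$--motivic fppf sheaves over a perfect field $k$ have equivalent bounded
derived categories, with integral coefficients. The theorem is due to Bertapelle
when $k$ has characteristic $0$ or is transcendental over its prime field. Our
argument applies to every perfect field, finite fields included.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a perfect field of exponential characteristic $p$, and let $\M$ be the
category of Deligne $1$--motives over $k$ \cite{DEL}. Two abelian categories are
closely tied to $\M$: the $1$--motives with torsion of \cite{BVRS} and the
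$1$--motivic sheaves of \cite{BVK}. After inverting $p$, Barbieri-Viale and Kahn
identify the bounded derived categories of both with one subcategory of
Voevodsky's \'etale motives (\cite{BVK}, 1.6.1 \& 3.9.2). Bertapelle defines
integral versions $\tM$ and $\Shv$ and obtains equivalences
\[D^b(\M)\cong D^b(\tM)\cong D^b(\Shv)\]
provided $k$ is not algebraic over a finite field (\cite{BER}, 3.6). Her proof,
like its extension to Laumon $1$--motives in \cite{BER2}, resolves motives and
sheaves by a common subcategory, that of the $1$--motives $[u\colon L\to G]$ with
$u$ injective. This calls for points of infinite order, and the case of a finite
field is left open in \cite{BER}.

In this paper we give a simpler proof, valid over any perfect field
(Theorem~\ref{thm.main}). We work from the start inside $D^b(\Shv)$, where $\tM$
turns out to be the heart of the $t$-structure attached to an evident torsion pair.
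Hence $\tM$ is abelian, with no need to construct its kernels and cokernels. The
main point is then that any complex of sheaves lying in this heart receives an
epimorphism from a torsion free $1$--motive \emph{by an actual map of complexes}
(Lemma~\ref{lem.cover}). This one fact yields both equivalences. It shows that
$\M$ generates $\tM$. It also kills morphisms of degree at least $2$, since a
$1$--motive has only two terms. Thus the common subcategory is not needed, and
neither are the cogeneration result, the comparison of acyclic complexes and the
study of $2$-fold extensions in \cite{BER}, 2.8, 3.5 \& 4.5--4.7.

The $t$-structure is not new. In Voevodsky's category it is Ayoub's $1$--motivic
$t$-structure (\cite{AY} with rational coefficients, \cite{LIU} with $p$
inverted). Tilting at a torsion pair is due to Happel, Reiten and Smal{\o}
\cite{HRS}, and our last step is the effaceability argument of \cite{BBD}, 3.1.16,
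and \cite{BEI}, 1.4. Other debts are indicated at the start of the proofs. We use
no result on $1$--motives or $1$--motivic sheaves from these works, only general
homological algebra and the classical facts on group schemes recalled in
Section~\ref{sec.shv}.

\section{The abelian category of $1$--motivic sheaves}\label{sec.shv}

In this section we show that $\Shv$ is an abelian category with a torsion pair,
and we find generators for it.

Throughout, $k$ is an arbitrary perfect field. Sheaves are abelian fppf sheaves
over $\Spec(k)$. Group schemes are commutative and locally of finite type over
$k$, and are regarded as sheaves. A group scheme $L$ is \emph{discrete} if it is
\'etale and $L(\bar k)$ is finitely generated; it is a \emph{lattice} if moreover
$L(\bar k)$ is torsion free. As in \cite{BER}, $\CE$ denotes the category of
products $L=L^\et\times L^0$ with $L^\et$ discrete and $L^0$ finite connected.
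Since $k$ is perfect, these are exactly the zero-dimensional group schemes with
$L(\bar k)$ finitely generated. Such an $L$ has a largest finite subgroup
$L_\tor$, and $L/L_\tor$ is a lattice. We will use the following facts.

\begin{itemize}
\item[(A)] Let $G$ be a semiabelian variety. Multiplication by $n\geq 1$ is an
isogeny of $G$. If $H\subset G$ is a closed subgroup, then $G/H$ and $H^0_\red$
are semiabelian and $H/H^0_\red$ is finite.
\item[(B)] $\Hom(G,L)=0$ for $G$ semiabelian and $L$ in $\CE$, because $G$ is
reduced and connected.
\item[(C)] A sheaf which is an extension of a group scheme by an object $L$ of
$\CE$ is a group scheme. Indeed it is an $L$-torsor, and fppf descent is effective
for separated, locally quasi-finite morphisms (\cite{ST}, Tag 02W8).
\item[(D)] A connected group scheme is of finite type (\cite{SGA3},
$\mathrm{VI_A}$, 2.4).
\item[(E)] A finite group scheme embeds into an abelian variety over $k$ (Raynaud;
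\cite{BBM}, 3.1.1).
\end{itemize}

By (C), $\CE$ is stable under extensions of sheaves. Looking at $L^\et$ and $L^0$
separately, one sees that it is also stable under closed subgroups, kernels and
cokernels. Call a morphism of sheaves a \emph{$\CE$-isomorphism} if its kernel and
cokernel lie in $\CE$. By the kernel-cokernel sequence, if two of the maps
$\alpha$, $\beta$, $\beta\alpha$ are $\CE$-isomorphisms, so is the third.

\begin{defn}
A \emph{chart} of a sheaf $\F$ is a $\CE$-isomorphism $b\colon G\to\F$ with $G$
semiabelian. A sheaf is \emph{$1$--motivic} if it has a chart (\cite{BER}, 2.1).
Write $\Shv$ for the full subcategory of $1$--motivic sheaves, and $\Shs$ for that
of the $1$--motivic sheaves which are quotients of a semiabelian variety.
\end{defn}

\begin{lemma}\label{lem.square}
Let $d\colon\F'\to\F$ be a morphism of $1$--motivic sheaves.
\begin{itemize}
\item[(i)] There is a commutative square
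\begin{equation}\label{eq.square}
\begin{CD}
G' @>{g}>> G\\
@V{b'}VV @VV{b}V\\
\F' @>{d}>> \F
\end{CD}
\end{equation}
in which $b'$ and $b$ are charts.
\item[(ii)] For any such square, the cohomology sheaves $C^{-2},C^{-1},C^0$ of
\begin{equation}\label{eq.total}
G'\xrightarrow{\ (b',g)\ }\F'\oplus G\xrightarrow{\ (d,-b)\ }\F
\end{equation}
lie in $\CE$, and the maps $\ker(g)\to\ker(d)$ and $\coker(g)\to\coker(d)$ are
$\CE$-isomorphisms. If $\coker(d)$ lies in $\Shs$, then $C^0=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(\cf~\cite{BVK}, 3.2.3, and \cite{BER}, 2.3.) (i) Choose any charts $b'$ and $b$.
After dividing $G$ by $\ker(b)_\tor$ we may assume that $L=\ker(b)$ is a lattice.
By (B), $db'$ factors through $\im(b)$, so $\tilde G=G'\times_\F G$ is an
extension of $G'$ by $L$. By (C) it is a group scheme, \'etale over $G'$. By (D)
the group $\tilde G^0\cap L$ is finite, hence zero. So $\tilde G^0\to G'$ is an
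open immersion, and it is an isomorphism since $G'$ is connected. Let $g$ be its
inverse followed by the projection to $G$.

(ii) The complex \eqref{eq.total} is the total complex of the square. The columns
of the square have cohomology in $\CE$, hence so does \eqref{eq.total}. The rows
give an exact sequence
\[0\to C^{-2}\to\ker(g)\to\ker(d)\to C^{-1}\xrightarrow{u}\coker(g)\to\coker(d)
\to C^0\to0.\]
As $u$ is a morphism of group schemes, $\ker(u)$ is a closed subgroup of $C^{-1}$.
Thus $\ker(u)$ and $\im(u)$ lie in $\CE$, which gives the two $\CE$-isomorphisms.
If $\coker(d)$ is a quotient of a semiabelian variety, so is $C^0$, and $C^0=0$
by~(B).
\end{proof}

\begin{propose}\label{pro.shv}
The category $\Shv$ is stable under finite sums, kernels and cokernels of sheaves;
in particular it is abelian. Moreover $(\Shs,\CE)$ is a torsion pair in $\Shv$:
all morphisms from objects of $\Shs$ to objects of $\CE$ vanish, and every
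$1$--motivic sheaf has a subobject in $\Shs$ with quotient in $\CE$.
\end{propose}

\begin{proof}
The case of sums is clear. By Lemma~\ref{lem.square} and (A), the maps
$\ker(g)^0_\red\to\ker(d)$ and $\coker(g)\to\coker(d)$ are charts. The vanishing
of morphisms follows from (B), and the required subobject is the image of a chart.
\end{proof}

\begin{lemma}\label{lem.gen}
Every $1$--motivic sheaf $\F$ is a quotient of a sum $G\oplus\Lambda\oplus\Gamma$
with $G$ semiabelian, $\Lambda$ a lattice and $\Gamma$ a finite group scheme.
\end{lemma}

\begin{proof}
(For $\Lambda$, \cf~\cite{BVK}, 3.7.5, and \cite{BER}, 4.6; for $\Gamma$,
\cf~\cite{BER}, 2.8, and \cite{BRI}, 2.2.) Let $b\colon G\to\F$ be a chart, with
cokernel $E=E^\et\times E^0$. We have to cover the two factors of $E$.

Let $n\geq1$ kill $E^0$ and put $\Gamma=\ker(n\colon\F\to\F)$. Since $n$ is
surjective on $\im(b)$, the snake lemma shows that the image of $\Gamma$ in $E$
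contains $E^0$. The sheaf $\Gamma$ is $1$--motivic and killed by $n$, so any chart
of $\Gamma$ is the zero map by (A). Hence $\Gamma$ lies in $\CE$ and, being killed
by $n$, it is finite.

Next, choose finitely many generators of $E^\et(\bar k)$. Each is defined over a
finite extension of $k$ and lifts to $\F$ on an fppf covering of that field.
Taking a closed point of the covering, we get a lift over a finite extension of
$k$, which is separable. Together these lifts form a section of $\F$ over a finite
\'etale $k$-scheme $S$. The free abelian sheaf $\Lambda=\Z[S]$ is a lattice, and
the resulting map $\Lambda\to\F\to E$ has image $E^\et$.
\end{proof}

\section{The category of $1$--motives with torsion as a heart}\label{sec.heart}

In this section we locate $\tM$ and $\M$ inside $\cD:=D^b(\Shv)$. We write $\rH^i$
for the cohomology sheaves of a complex, and $[\F'\to\F]$ for a complex in degrees
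$-1$ and $0$.

\begin{defn}
An \emph{effective $1$--motive with torsion}, or \emph{effective $1$--motive} for
short, is a complex $[u\colon L\to G]$ with $L$ in $\CE$ and $G$ semiabelian. Maps
of complexes $(f,g)$ between these are called \emph{effective}. Let $\Sigma$ be
the class of those $(f,g)$ for which $f$ is surjective, $g$ is an isogeny and $u$
identifies $\ker(f)$ with $\ker(g)$. Then $\tM$ is obtained from the category of
effective $1$--motives by inverting $\Sigma$ (\cite{BER}, 1.1 \& 1.2). The
category $\M$ consists of the effective $1$--motives with $L$ a lattice, and
effective maps.
\end{defn}

Note that $\Sigma$ consists of all effective maps which are quasi-isomorphisms of
complexes of sheaves. Indeed, $(f,g)$ is a quasi-isomorphism if and only if
$\ker(f)\to\ker(g)$ and $\coker(f)\to\coker(g)$ are isomorphisms. In that case
$\ker(g)$ and $\coker(g)$ lie in $\CE$, so the first is finite and the second
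vanishes by (B).

A torsion pair in an abelian category defines a bounded $t$-structure on the
bounded derived category (\cite{HRS}, I.2.1). For the pair of
Proposition~\ref{pro.shv} it is given by
\begin{align*}
{}^t\cD^{\leq0}&=\{X\in\cD\mid \rH^i(X)=0\text{ for }i>0,\ \rH^0(X)\in\Shs\},\\
{}^t\cD^{\geq0}&=\{X\in\cD\mid \rH^i(X)=0\text{ for }i<-1,\ \rH^{-1}(X)\in\CE\}.
\end{align*}
Let $\cH={}^t\cD^{\leq0}\cap{}^t\cD^{\geq0}$ be its heart. Like any heart
(\cite{BBD}, 1.3), $\cH$ is abelian and stable under extensions in $\cD$, and its
short exact sequences correspond to the distinguished triangles with vertices in
$\cH$. A morphism of $\cH$ is an epimorphism if and only if its cone lies in
${}^t\cD^{\leq-1}={}^t\cD^{\leq0}[1]$. Effective $1$--motives clearly belong to
$\cH$, whence a functor $\tM\to\cH$.

\begin{lemma}\label{lem.rect}
Let $X=[d\colon\F'\to\F]$ belong to $\cH$. There are quasi-isomorphisms of
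complexes $X\leftarrow\tilde X\to\tilde M$, with $\tilde M$ an effective
$1$--motive, such that every map of complexes from $\tilde X$ to an effective
$1$--motive factors through $\tilde M$.
\end{lemma}

\begin{proof}
(The multiplication by $n$ is borrowed from the construction of strict morphisms
in \cite{BVRS}, 1.3, and \cite{BER}, 1.8.) Choose a square \eqref{eq.square}. As
$\ker(d)$ lies in $\CE$, so does $\ker(g)$ by Lemma~\ref{lem.square}. Hence
$\ker(g)$ is finite, and is killed by some $n\geq1$. Replace $b'$ and $b$ by the
charts $nb'$ and $nb$. The square still commutes and now $b'$ kills $\ker(g)$.
Dividing $G'$ by $\ker(g)$, we may therefore assume that $g$ is injective.

Put $\tilde X=[\F'\times_\F G\to G]$. The projection $\tilde X\to X$ is a
quasi-isomorphism because $C^0=0$. The maps $(b',g)$ and $g$ embed the acyclic
complex $[G'\xrightarrow{\rm id}G']$ into $\tilde X$, and the quotient
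$\tilde M=[C^{-1}\to\coker(g)]$ is an effective $1$--motive. A map from $\tilde X$
to an effective $1$--motive kills $G'$ in degree $-1$ by (B), hence also in
degree~$0$.
\end{proof}

\begin{propose}\label{pro.heart}
The functor $\tM\to\cH$ is an equivalence. In particular $\tM$ is abelian.
\end{propose}

\begin{proof}
By truncation, every object of $\cH$ is isomorphic to a complex in degrees $-1$
and $0$. So the functor is essentially surjective by Lemma~\ref{lem.rect}.

Let $M=[L\to G]$ and $M'=[L'\to G']$ be effective $1$--motives. A morphism
$M\to M'$ in $\cD$ is given by maps of complexes $M\leftarrow X\to M'$, the first
one a quasi-isomorphism. Passing to the subcomplex $\tau_{\leq0}X$ and then to its
quotient $\tau_{\geq-1}\tau_{\leq0}X$, through which both maps factor, we may
assume that $X$ sits in degrees $-1$ and $0$. By Lemma~\ref{lem.rect} we may then
replace $X$ by $\tilde X$, and $\tilde X$ by $\tilde M$. Thus the morphism is a
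\emph{fraction} $\psi\sigma^{-1}$ with $\psi$ effective and $\sigma\in\Sigma$, and
the functor is full.

Suppose that an effective map $(f,g)\colon M\to M'$ vanishes in $\cD$. Then the
composites $G\xrightarrow{g}G'\to M'$ and $M[-1]\to L\xrightarrow{f}L'$ vanish.
The distinguished triangles $L'\to G'\to M'$ and $M[-1]\to L\to G$ show that $g$
and $f$ each factor through a morphism $G\to L'$, so both are zero by (B). Hence
effective maps which agree in $\cD$ are equal.

Faithfulness follows formally. Let $\varphi$ be effective and let $\rho\in\Sigma$
have the same target. Writing $\rho^{-1}\varphi$ as a fraction $\psi\sigma^{-1}$
in $\cD$, we get an equality of effective maps $\varphi\sigma=\rho\psi$. This is
the Ore condition. It implies that any two parallel morphisms of $\tM$ are
fractions with a common denominator. If they agree in $\cD$, so do their
numerators, which are then equal.
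\end{proof}

From now on we identify $\tM$ with $\cH$.

\begin{lemma}\label{lem.del}
The functor $\M\to\cH$ is fully faithful. Its essential image consists of the
objects $X$ for which $\rH^{-1}(X)$ is a lattice, and is stable under subobjects.
\end{lemma}

\begin{proof}
(For the first assertion \cf~\cite{RAY}, 2.3.1, and \cite{RUI}, \S1.) We have just
seen that the functor is faithful. Let $\psi\sigma^{-1}\colon M\to M'$ be a
fraction, with $M'$ in $\M$. The map $\sigma$ is surjective in both degrees, with
kernel $[\Gamma\xrightarrow{\rm id}\Gamma]$ for some finite $\Gamma$. Since
$\Gamma$ maps trivially to a lattice, $\psi$ kills this kernel. So $\psi$ factors
through $\sigma$ and the fraction is effective.

If $M$ lies in $\M$, then $\rH^{-1}(M)$ is a lattice. Conversely, let
$[u\colon L\to G]$ be an effective $1$--motive with $\ker(u)$ a lattice. Then $u$
is injective on $L_\tor$, so the projection onto the Deligne $1$--motive
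$[L/L_\tor\to G/u(L_\tor)]$ is a quasi-isomorphism. Finally, the functor
$\rH^{-1}\colon\cH\to\CE$ is left exact because $\rH^{-2}$ vanishes on $\cH$, and
a subobject in $\CE$ of a lattice is a lattice.
\end{proof}

\section{Comparison of the bounded derived categories}

In this section we prove the main theorem. Both equivalences come from the
following lemma, in which $X$ may have any length.

\begin{lemma}\label{lem.cover}
Let $X$ be a bounded complex of $1$--motivic sheaves that belongs to $\cH$. There
are an effective $1$--motive $P$, isomorphic in $\cH$ to a Deligne $1$--motive,
and a map of complexes $P\to X$ which is an epimorphism in $\cH$.
\end{lemma}

\begin{proof}
(The use of (E) is as in \cite{BER}, 1.15.) Passing to the subcomplex
$\tau_{\leq0}X$, assume $X^i=0$ for $i>0$. The cokernel of the differential
$d\colon X^{-1}\to X^0$ lies in $\Shs$. So Lemma~\ref{lem.square} gives a chart
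$b\colon G\to X^0$ such that $(d,-b)\colon X^{-1}\oplus G\to X^0$ is surjective.
Let $\Y$ be the kernel of this map. By Lemma~\ref{lem.gen} there is a surjection
$G''\oplus L\to\Y$, where $G''$ is semiabelian and $L=\Lambda\oplus\Gamma$ is the
sum of a lattice and a finite group scheme. The map $L\to\Y$ has components
$f\colon L\to X^{-1}$ and $u\colon L\to G$, with $df=bu$. By (E) there is a map
$j\colon L\to A$ to an abelian variety with $\ker(j)=\Lambda$. Define $P$ to be
the upper row of the commutative diagram
\[
\begin{CD}
L @>{(u,j)}>> G\oplus A\\
@V{f}VV @VV{(b,0)}V\\
X^{-1} @>{d}>> X^0 .
\end{CD}
\]
Since $\rH^{-1}(P)\subset\Lambda$, Lemma~\ref{lem.del} shows that $P$ is
isomorphic in $\cH$ to a Deligne $1$--motive.

Up to signs, the cone $Z$ of $P\to X$ ends with the terms
\[X^{-2}\oplus L\longrightarrow X^{-1}\oplus G\oplus A
\xrightarrow{\ (d,-b,0)\ }X^0\]
in degrees $-2,-1,0$. The last map is surjective with kernel $\Y\oplus A$. Hence
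$\rH^i(Z)=0$ for $i\geq0$, and $\rH^{-1}(Z)$ is a quotient of
$\coker(L\to\Y\oplus A)$, which is a quotient of the semiabelian variety
$G''\oplus A$. Thus $Z$ lies in ${}^t\cD^{\leq-1}$, as required.
\end{proof}

\begin{lemma}\label{lem.eff}
Let $M,M'$ be Deligne $1$--motives and let $\xi\colon M\to M'[n]$ be a morphism in
$\cD$, with $n\geq1$. There is an epimorphism $\pi\colon P\to M$ in $\cH$, with
$P$ in $\M$, such that $\xi\pi=0$.
\end{lemma}

\begin{proof}
If $n=1$, complete $\xi$ to a distinguished triangle $M'\to X\to M\to M'[1]$. Then
$X\to M$ is an epimorphism in $\cH$ which kills $\xi$, and we compose it with the
map $P\to X$ of Lemma~\ref{lem.cover}.

If $n\geq2$, represent $\xi$ by maps of complexes $M\leftarrow X\to M'[n]$, the
first one a quasi-isomorphism, and again take $P\to X$ from
Lemma~\ref{lem.cover}. The map of complexes $P\to X\to M'[n]$ is zero, since $P$
sits in degrees $\geq-1$ and $M'[n]$ in degrees $\leq-2$. So the epimorphism
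$P\to X\to M$ kills $\xi$.

In both cases we conclude by replacing $P$ by an isomorphic object of $\M$.
\end{proof}

As in \cite{BER}, put $D^b(\M)=K^b(\M)/N^b(\M)$, where $N^b(\M)$ consists of the
complexes which are acyclic in $\tM$.

\begin{lemma}\label{lem.der}
The natural functor $D^b(\M)\to D^b(\tM)$ is an equivalence.
\end{lemma}

\begin{proof}
(\cf~\cite{BVK}, 1.6.1, and \cite{BER}, 3.4.) By the usual criterion for
localizing a subcategory (\cite{KS}, 10.2.7), it is enough that every bounded
complex in $\cH$ receive a quasi-isomorphism from a bounded complex in $\M$. Take
a bounded complex in $\cH$, in degrees $\geq a$. By Lemma~\ref{lem.cover} every
object of $\cH$ is a quotient of an object of $\M$, so the complex has a left
resolution $P^\bullet$ in $\M$, bounded above. Replace $P^\bullet$ by its quotient
$\tau_{\geq a-1}P^\bullet$. The new term in degree $a-1$ embeds into $P^a$, and is
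therefore isomorphic to an object of $\M$ by Lemma~\ref{lem.del}.
\end{proof}

A complex $M^\bullet$ of Deligne $1$--motives is a double complex of $1$--motivic
sheaves. Taking the total complex, as in \cite{BVK}, gives a triangulated functor
$K^b(\M)\to\cD$ which extends the inclusion of $\M$. The naive filtration of
$M^\bullet$ induces a finite filtration of its total complex, with graded pieces
$M^i[-i]$, and each $M^i$ lies in $\cH$. So in the associated spectral sequence
for the cohomology functor $\cD\to\cH$, the $E_1$ page is the single row
$M^\bullet$. If $M^\bullet$ is acyclic in $\cH$, its total complex thus has no
cohomology for our bounded $t$-structure, and is zero in $\cD$. We obtain a
triangulated functor
\[\Tot\colon D^b(\M)\longrightarrow\cD=D^b(\Shv).\]

\begin{thm}\label{thm.main}
For every perfect field $k$, the canonical functors
\[D^b(\tM)\longleftarrow D^b(\M)\xrightarrow{\ \Tot\ }D^b(\Shv)\]
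are equivalences of triangulated categories.
\end{thm}

\begin{proof}
(\cf~\cite{BBD}, 3.1.16, and \cite{BEI}, 1.4.) By Lemma~\ref{lem.der} only $\Tot$
remains to be considered. Fix $M'$ in $\M$. For $M$ in $\M$, the functor $\Tot$
induces maps
\[\theta^n\colon U^n(M):=\Hom_{D^b(\M)}(M,M'[n])\longrightarrow
V^n(M):=\Hom_\cD(M,M'[n]),\]
and $U^n(M)=\Ext^n_\cH(M,M')$ by Lemma~\ref{lem.der}. We show by induction on $n$
that $\theta^n$ is bijective for all $M$. For $n<0$ both sides vanish, and for
$n=0$ both are $\Hom_{\M}(M,M')$ by Lemma~\ref{lem.del}.

Let $n\geq1$, and let $\pi\colon P\to M$ be any epimorphism in $\cH$ with $P$ in
$\M$. By Lemma~\ref{lem.del} its kernel $Q$ may be taken in $\M$. The
distinguished triangle $Q\to P\to M$ of $D^b(\M)$ and its image under $\Tot$ give
a commutative diagram with exact rows
\[
\begin{CD}
U^{n-1}(P) @>>> U^{n-1}(Q) @>>> U^n(M) @>{\pi^*}>> U^n(P)\\
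@VV{\cong}V @VV{\cong}V @VV{\theta^n}V @VVV\\
V^{n-1}(P) @>>> V^{n-1}(Q) @>>> V^n(M) @>{\pi^*}>> V^n(P).
\end{CD}
\]
Hence $\theta^n$ maps the kernel of the upper $\pi^*$ bijectively onto the kernel
of the lower one. As $\pi$ varies, the lower kernels exhaust $V^n(M)$ by
Lemma~\ref{lem.eff}. The upper kernels exhaust $U^n(M)$, because a Yoneda
extension is killed by its last arrow $X\to M$, and $X$ is a quotient of an object
of $\M$. So $\theta^n$ is bijective.

Since $\M$ generates $D^b(\M)$ as a triangulated category, the five lemma now
shows that $\Tot$ is fully faithful. Its essential image is therefore a
triangulated subcategory of $\cD$ containing $\M$. It contains $\cH$, since each
object of $\cH$ is the cone of a monomorphism of Deligne $1$--motives by
Lemmas~\ref{lem.cover} and \ref{lem.del}. As the $t$-structure is bounded, the
essential image is all of $\cD$.
\end{proof}

\begin{remark}
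If $k$ has characteristic $0$ or is transcendental over its prime field, these are
the equivalences of \cite{BER}, 3.6. Indeed, the functor used there is defined on
complexes $M^\bullet$ of Deligne $1$--motives $[u^i\colon L^i\to G^i]$ with all
$u^i$ injective, and it sends $M^\bullet$ to $\coker(u^\bullet)$. For such a
complex the natural projection $\Tot(M^\bullet)\to\coker(u^\bullet)$ is a
quasi-isomorphism.
\end{remark}

\begin{remark}
On the side of sheaves, the hypothesis on $k$ serves in \cite{BER}, 2.8, to show
that $\Shs$ is cogenerating. In the language of \cite{HRS}, it makes $(\Shs,\CE)$
a tilting torsion pair. This fails over an algebraic extension of a finite field,
where $\Z$ embeds into no object of $\Shs$. But a tilt can be derived equivalent
to the original category without this condition, and a general criterion is given
in \cite{CHZ}. Theorem~\ref{thm.main} is an instance of that phenomenon.
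\end{remark}

\end{document}
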